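\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Rk}{ER}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cat}{{}^\frown}

\title[Walks and the Hanf number for amalgamation]{Walks and the Hanf number for amalgamation of coloring classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kolesnikov and Lambie-Hanson that, for coloring classes in languages of size $\kappa$, the Hanf number for (disjoint) amalgamation is $\beth_{\kappa^+}$. Their lower bounds in terms of the existence rank are recovered for every coloring class, and their upper bound on the size of models is sharpened. The main simplification is to color walks instead of finite sets, which removes the case analysis from the construction of large models.
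\end{abstract}

\maketitle

\section*{Introduction}

Much of the structure theory of abstract elementary classes takes amalgamation as a hypothesis. It is therefore natural to ask, as Grossberg did in Conjecture~9.3 of~\cite{Gro}, whether amalgamation in one sufficiently large cardinal guarantees it in all larger ones. Given a family $\mathfrak{K}$ of such classes, its \emph{Hanf number for amalgamation} is the least cardinal $\theta$, if one exists, such that each member of $\mathfrak{K}$ has amalgamation either in all cardinals above $\theta$ or in none of them. The Hanf number for disjoint amalgamation is defined in the same way.

Baldwin, Kolesnikov, and Shelah~\cite{BKS} obtained lower bounds from classes in which disjoint amalgamation holds on a long initial segment of the cardinals and then fails. Baldwin and Boney~\cite{BB} obtained an upper bound from a strongly compact cardinal. Kolesnikov and Lambie-Hanson~\cite{KL} placed the examples of~\cite{BKS} in the family of \emph{coloring classes} and determined the Hanf number of that family in ZFC.

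The longest argument in~\cite{KL} builds a large model from a tree of high rank. It passes from $\mu$ to $2^\mu$ by looking at the first differences of a lexicographically ordered finite set of functions. These differences may rise and fall, and the possible patterns are told apart by extra colors, found by splitting the tree into subtrees of high rank. There are three successor constructions, depending on the form of the rank.

In this paper we give a simpler proof of the following results of~\cite{KL}.

\begin{enumerate}
\item If a coloring class in a language $L$ has a model and (disjoint) amalgamation in some $\lambda\ge\beth_{|L|^+}$, then it has (disjoint) amalgamation in every cardinal (Theorem~\ref{upper}).
\item The rank gives lower bounds both for the existence of models and for disjoint amalgamation (Theorem~\ref{lower}). This applies in particular to the classes of~\cite{BKS}.
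\item For coloring classes in languages of size $\kappa$, both Hanf numbers are equal to $\beth_{\kappa^+}$ (Theorem~\ref{main}).
\end{enumerate}

The main tool is a stronger induction hypothesis. We color all \emph{walks}, that is, finite sequences whose adjacent terms are distinct. A suitable difference map takes walks to walks, so the step from $\mu$ to $2^\mu$ is just composition with this map. No patterns have to be examined and no extra colors are needed. For (1), we count one-point extensions of a single model, and so avoid the reduction of amalgamation to disjoint amalgamation.

The difference map is classical. It is the device used to color shift graphs and arc graphs by Erd\H{o}s and Hajnal~\cite{EH}, Harner and Entringer~\cite{HE}, and Poljak and R\"odl~\cite{PR}; see~\cite{RTWZ} for its finite iterates. Closely related constructions give lower bounds for finite Ramsey numbers in the work of Duffus, Lefmann, and R\"odl~\cite{DLR} and of Moshkovitz and Shapira~\cite{MS}. Our contribution is to iterate it along an arbitrary well-founded tree, in all arities at once. The upper bound on the size of models adapts the ramification argument of Erd\H{o}s and Rado~\cite{ER}. From~\cite{KL} we keep the rank, the quotient trees, the induction over all trees simultaneously, and the use of disjoint unions and infinite branches to enlarge models. None of the results of these papers is assumed.

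\begin{notation}
Finite sequences are indexed from $1$, concatenation is written $w\cat u$, and a sequence of length one is identified with its only term. We use the same letter for a model and its universe. The models of size $\lambda$ in a class $K$ form the class $K_\lambda$. As usual, $\beth_0(\theta)=\theta$ and $\beth_{\alpha+1}(\theta)=2^{\beth_\alpha(\theta)}$, with suprema at limits, and $\beth_\alpha=\beth_\alpha(\aleph_0)$. Statements in~\cite{KL} are numbered as in the arXiv version.
\end{notation}

\section{Colorings, ranks, and amalgams}

\subsection{Coloring classes and their trees}

We recall the setting of~\cite{KL}. Throughout, $L$ is a relational language with a non-empty set $\R_n$ of $n$-ary symbols for each $1\le n<\omega$. In particular, $L$ is infinite.

\begin{definition}
A \emph{coloring} of a set $X$ assigns to each non-empty finite $A\subseteq X$ a color $c(A)\in\R_{|A|}$. The color of a point $x$ is $c(\{x\})$. A set $A\subseteq X$ is \emph{monochromatic} if, for each finite $k$ with $1\le k\le|A|$, its $k$-element subsets have a common color $P_k$. When $|A|=n<\omega$, the sequence $(P_1,\dots,P_n)$ is the \emph{diagram} of $A$.

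A \emph{set of allowed diagrams}, or briefly a \emph{tree}, is a non-empty set $\W\subseteq\bigcup_{n<\omega}\R_1\times\dots\times\R_n$ closed under initial segments. Its members of length $n$ form the set $\W^n$. A \emph{$\W$-coloring} is a coloring in which every finite monochromatic set has its diagram in $\W$. The \emph{coloring class} $K(\W)$ consists of the $\W$-colored sets, viewed as $L$-structures and ordered by the substructure relation.
\end{definition}

A coloring class is closed under substructures and unions of chains. It has \emph{amalgamation in $\lambda$} if, for any models $M_0\subseteq M_1,M_2$ of size $\lambda$, there are embeddings of $M_1$ and $M_2$ into a common model that agree on $M_0$. It has \emph{disjoint amalgamation in $\lambda$} if the images can be chosen to meet only in the image of $M_0$.

An \emph{infinite branch} of $\W$ is an infinite sequence $d$ whose finite initial segments are in $\W$. If there is one, then $K(\W)$ has models of every size: give all $k$-element sets the color $d(k)$.

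\begin{definition}
For $w\in\W^k$, let $\W/w=\{u\mid w\cat u\in\W\}$. This is a tree in the language whose $n$-ary symbols are the members of $\R_{k+n}$. The \emph{existence rank} $\Rk(\W)$ is $\infty$ if $\W$ has an infinite branch. Otherwise it is given by the well-founded recursion
\[
\Rk(\W)=\sup\{\Rk(\W/P)+1\mid P\in\W^1\}.
\]
\end{definition}

The rank written $\Rk(w;\W)$ in~\cite{KL} is $\Rk(\W/w)$. Since $|L|^+$ is regular, induction shows that every rank other than $\infty$ is less than $|L|^+$.

\subsection{Models of quotients give disjoint amalgams}

For one-point extensions, the following construction appears in the proof of Theorem~3.1 of~\cite{KL}. Ordering the new points lets us build the whole amalgam at once.

\begin{lemma}\label{amalgam}
Suppose that each $P\in\W^1$ extends to some $w_P\in\W^2$ such that $K(\W/w_P)$ has a model of size $\lambda$. Then $K(\W)$ has disjoint amalgamation in $\lambda$.
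\end{lemma}

\begin{proof}
Let $c_1$ and $c_2$ be $\W$-colorings of $X_1$ and $X_2$ that agree on $X_1\cap X_2$. We extend $c_1\cup c_2$ to a $\W$-coloring $c$ of $X=X_1\cup X_2$, assuming only that $|X|\le\lambda+2$. (This also covers one-point extensions when $\lambda$ is finite.)

For $a\in X_1\setminus X_2$ of color $P$ and $b\in X_2\setminus X_1$, choose a $\W/w_P$-coloring $e_{ab}$ of $X\setminus\{a,b\}$, and set $e_{ab}(\emptyset)=w_P(2)$. Order $X$ linearly. If a finite $A\subseteq X$ is contained in neither $X_1$ nor $X_2$, let $a=\max(A\setminus X_2)$ and $b=\max(A\setminus X_1)$, and put
\[
c(A)=e_{ab}(A\setminus\{a,b\}).
\]
Suppose that such an $A$ is monochromatic, and let $P$ be the color of $a$. For $B\subseteq A\setminus\{a,b\}$, the set $B\cup\{a,b\}$ has the same two maxima as $A$, so its color is $e_{ab}(B)$. Thus $A\setminus\{a,b\}$ is $e_{ab}$-monochromatic, with some diagram $u\in\W/w_P$, and the diagram of $A$ is $w_P\cat u\in\W$.
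\end{proof}

The next proposition is not used in the rest of the paper. We include it because the recoloring idea in Proposition~1.11 of~\cite{KL} also admits a short treatment, without the hypothesis made there on $\W$.

\begin{proposition}
Suppose that $|\R_k|>1$ for infinitely many $k$, and let $\lambda$ be infinite. If $K(\W)$ has amalgamation in $\lambda$, then it has disjoint amalgamation in $\lambda$.
\end{proposition}

\begin{proof}
Consider first one-point extensions $M\cup\{a\}$ and $M\cup\{b\}$. If the color of $a$ begins an infinite branch $d$, give each $k$-element set containing $a$ and $b$ the color $d(k)$. Otherwise $M\cup\{a\}$ is not monochromatic, so it has a finite non-monochromatic subset $C\ni a$ with $|\R_{|C|}|>1$. No superset of $C$ is monochromatic, whatever color $C$ receives. Make that color different from the color of $(C\setminus\{a\})\cup\{b\}$ and amalgamate. The points $a$ and $b$ remain distinct, and we can then restore the color of $C$.

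For arbitrary extensions of $M$, enumerate their new points as $(a_i)$ and $(b_j)$ and go through the pairs $(i,j)$ lexicographically. At stage $(i,j)$, amalgamate $a_i$ and $b_j$ disjointly over $M\cup\{a_{i'}\mid i'<i\}\cup\{b_{j'}\mid j'<j\}$. Each new finite set is colored exactly once, at the stage given by its last $a_i$ and its last $b_j$.
\end{proof}

\section{One large power decides amalgamation}

This section is devoted to the following theorem, which contains Theorem~2.1 of~\cite{KL}.

\begin{theorem}\label{upper}
Suppose that $K=K(\W)$ has a model of size $\lambda\ge\beth_{|L|^+}$. Then $K$ has models of every size and no maximal models. If $K$ has (disjoint) amalgamation in $\lambda$, then it has (disjoint) amalgamation in every cardinal.
\end{theorem}

We compare two estimates for the number of points of a given color. The rank bounds this number from above, while amalgamation forces it to be large.

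\begin{lemma}\label{down}
Let $P\in\W^1$, and let $\mu$ be an infinite cardinal such that the tree $\W/P$ and all models in $K(\W/P)$ have size at most $\mu$. Then a model in $K(\W)$ has at most $2^\mu$ points of color $P$.
\end{lemma}

\begin{proof}
Let $c$ be a $\W$-coloring, and well-order the set $X$ of its points of color $P$. Fix $x\in X$, and write $c_x(A)=c(A\cup\{x\})$ for finite $A\subseteq X\setminus\{x\}$. Choose points $y_\xi$ by transfinite recursion, stopping when $x$ is chosen. With $Y_\xi=\{y_\eta\mid\eta<\xi\}$, let $y_\xi$ be the least $y\in X\setminus Y_\xi$ such that
\begin{equation}\label{rule}
c(A\cup\{y\})=c_x(A)\quad\text{for all finite $c_x$-monochromatic }A\subseteq Y_\xi.
\tag{$*$}
\end{equation}
The point $x$ is always a candidate, so $y_\tau=x$ for some $\tau$.

Let $A\subseteq Y_\tau$ be finite and $c_x$-monochromatic, with diagram $u$. By~\eqref{rule}, the $c$-color of a non-empty subset of $A$ does not change when its last chosen point is replaced by $x$. Hence $A\cup\{x\}$ is $c$-monochromatic with diagram $P\cat u$, and so $u\in\W/P$. Thus $c_x$ gives a $\W/P$-coloring of $Y_\tau$, and therefore $\tau<\mu^+$.

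Now record $\tau$, together with the partial function that sends a finite $s\subseteq\tau$ to the $c_x$-diagram of $\{y_\eta\mid\eta\in s\}$ whenever this set is $c_x$-monochromatic. From this record, the rule~\eqref{rule} recovers each $y_\xi$ for $\xi\le\tau$ in turn, and hence recovers $x$. There are at most $\mu^+\cdot\mu^\mu=2^\mu$ records, so $|X|\le 2^\mu$.
\end{proof}

\begin{corollary}\label{size}
Let $\W$ be a tree in $L$.
\begin{enumerate}
\item If $\Rk(\W)=\alpha<\infty$, then every model in $K(\W)$ has size at most $\beth_\alpha(|L|)$, which is less than $\beth_{|L|^+}$.
\item If $P\in\W^1$ begins no infinite branch, then every model in $K(\W)$ has fewer than $\beth_{|L|^+}$ points of color $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\theta=|L|$. We prove the first bound by induction on $\alpha$, for all languages of size at most $\theta$. If $P\in\W^1$, then $\beta=\Rk(\W/P)<\alpha$, so Lemma~\ref{down} allows at most $\beth_{\beta+1}(\theta)\le\beth_\alpha(\theta)$ points of color $P$. There are at most $\theta$ colors, and the bound follows. Since $\alpha<\theta^+$, we have $\beth_\alpha(\theta)\le\beth_{\theta+\alpha}<\beth_{\theta^+}$. For (2), apply (1) to $\W/P$ and use Lemma~\ref{down} once more.
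\end{proof}

For $\alpha=\beta+k$ with $\beta$ a limit ordinal and $k<\omega$, the corresponding bound in Lemma~2.5 of~\cite{KL} is $\beth_{\beta+\binom{k+1}{2}}(|L|)$.

\begin{lemma}\label{failure}
Let $\lambda$ be infinite and let $P\in\W^1$. Suppose that $\W$ has an infinite branch and that no model in $K=K(\W)$ has more than $\lambda$ points of color $P$. Then disjoint amalgamation fails in $\lambda$. If $|\R_n|>1$ for some $n\ge2$, then amalgamation fails in $\lambda$ as well.
\end{lemma}

\begin{proof}
Let $M$ be the monochromatic model of size $\lambda$ given by an infinite branch $d$. Such models exist in every size, so $d(1)\ne P$. Add to $M$ a point $a$ of color $P$, and color the other new finite sets arbitrarily. Each of these sets contains points of two different colors, so the result is in $K$. Choose such extensions $M_i$ for $i<\lambda^+$. If $|\R_n|>1$ for some $n\ge2$, there are at least $2^\lambda$ of them, and we choose the $M_i$ pairwise distinct.

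Assuming (disjoint) amalgamation in $\lambda$, build a continuous increasing chain $\langle N_i\mid i<\lambda^+\rangle$ in $K_\lambda$, where $N_0=M$ and $N_{i+1}$ is a (disjoint) amalgam of $N_i$ and $M_i$ over $M$. Let $a_i\in N_{i+1}$ be the image of $a\in M_i$. If the amalgams are disjoint, then $a_i\notin N_i$, so the $a_i$ are distinct. They are also distinct if the $M_i$ are, because the coloring of $M\cup\{a_i\}$ determines $M_i$. In either case the union of the chain has $\lambda^+$ points of color $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Corollary~\ref{size}(1), $\W$ has an infinite branch $d$, so there are models of every size. To extend a given model, add a point and give each $k$-element set containing it the color $d(k)$. The diagram of a finite monochromatic set containing the new point is then an initial segment of $d$. Thus no model is maximal.

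If every $P\in\W^1$ begins an infinite branch, let $w_P$ consist of the first two terms of such a branch. Lemma~\ref{amalgam} then gives disjoint amalgamation in every cardinal.

Otherwise, Corollary~\ref{size}(2) and Lemma~\ref{failure} show that disjoint amalgamation fails in $\lambda$, and that amalgamation fails too unless $|\R_n|=1$ for all $n\ge2$. In that remaining case, any $M_0\subseteq M_1,M_2$ can be amalgamated. For each color of points, add to $M_0$ the new points of that color from whichever $M_i$ has at least as many as the other, and map those of the other model injectively into them. These maps are embeddings, since only the colors of points matter. The result is in $K$, since each of its color classes is a substructure of $M_1$ or of $M_2$.
\end{proof}

\section{Coloring walks gives large models}

Let $\kappa_n=n$ for $n<\omega$, and let $\kappa_{\omega+\gamma}=\beth_\gamma$ for every ordinal $\gamma$. This is the sequence used in~\cite{KL}. It is increasing and continuous, it satisfies $\kappa_{\alpha+1}=2^{\kappa_\alpha}$ for infinite $\alpha$, and it agrees with the beth sequence from $\omega^2$ on. We now prove Theorem~3.1 of~\cite{KL}.

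\begin{theorem}\label{lower}
Let $\W$ be a tree and let $\alpha,\beta$ be ordinals.
\begin{enumerate}
\item If $\Rk(\W)\ge\alpha$, then $K(\W)$ has a model of size $\kappa_\alpha$.
\item If $\Rk(\W/P)\ge\beta+1$ for every $P\in\W^1$, then $K(\W)$ has disjoint amalgamation in every $\lambda\le\kappa_\beta$.
\end{enumerate}
\end{theorem}

We carry out the induction for colorings of walks, and return to colorings of sets only at the end.

\begin{definition}
A \emph{walk} of length $n\ge1$ in a set $X$ is a sequence $(x_1,\dots,x_n)$ in $X$ with $x_i\ne x_{i+1}$ for all $i<n$. Other repetitions are permitted. Its \emph{segments} are the walks $(x_i,x_{i+1},\dots,x_j)$ for $1\le i\le j\le n$.

Suppose that, for every $n$, each walk of length $n$ in $X$ is given a color in $\R_n$. A walk of length $n$ is \emph{uniform}, with \emph{diagram} $(P_1,\dots,P_n)$, if for each $k$ all its segments of length $k$ have color $P_k$. The assignment is a \emph{$\W$-walk coloring} of $X$ if the diagram of every uniform walk is in $\W$.
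\end{definition}

\begin{lemma}\label{up}
Let $P\in\W^1$ and let $\mu$ be infinite. If a set of size $\mu$ has a $\W/P$-walk coloring, then a set of size $2^\mu$ has a $\W$-walk coloring in which all points have color $P$.
\end{lemma}

\begin{proof}
Since $\mu$ is infinite, there is a $\W/P$-walk coloring $e$ of the set $\mu\times2$. For distinct functions $f,g:\mu\to2$, let
\[
\delta(f,g)=(\xi,f(\xi)),\quad\text{where $\xi$ is least with }f(\xi)\ne g(\xi).
\]
If $f\ne g$ and $g\ne h$, then $\delta(g,h)$ lies on the graph of $g$ and $\delta(f,g)$ does not, so they are distinct. Hence, for a walk $s=(f_1,\dots,f_n)$ in ${}^\mu2$ with $n\ge2$, the sequence
\[
\delta s=(\delta(f_1,f_2),\dots,\delta(f_{n-1},f_n))
\]
is a walk in $\mu\times2$. Give $s$ the color $e(\delta s)\in\R_n$, and give walks of length one the color $P$.

The segments of $\delta s$ of length $k$ are exactly the walks $\delta t$, where $t$ is a segment of $s$ of length $k+1$. So if $s$ is uniform, then $\delta s$ is uniform, with some diagram $u\in\W/P$, and the diagram of $s$ is $P\cat u\in\W$.
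\end{proof}

\begin{remark}
Even if the $f_i$ are all distinct, $\delta(f_1,f_2)$ may equal $\delta(f_3,f_4)$. This is why the induction hypothesis covers all walks. The bit $f(\xi)$ is stored in a point of $\mu\times2$, so no color is spent on it. The lemma therefore applies even when $\W$ does not split at $P$.
\end{remark}

\begin{lemma}\label{walks}
If $\Rk(\W)=\alpha$ and $\omega\le\alpha<\infty$, then a set of size $\kappa_\alpha$ has a $\W$-walk coloring.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$, for all languages and trees. For each $P\in\W^1$, let $\alpha_P=\Rk(\W/P)<\alpha$. We choose a set $X_P$ with a $\W$-walk coloring in which all points have color $P$. If $\alpha_P$ is finite, take a single point, whose only walk has length one. If $\alpha_P$ is infinite, the induction hypothesis and Lemma~\ref{up} provide $X_P$ of size $\kappa_{\alpha_P+1}$.

Let $X$ be the disjoint union of the sets $X_P$. A walk that meets two of them contains points of different colors and cannot be uniform. Coloring these walks arbitrarily therefore gives a $\W$-walk coloring of $X$.

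Recall that $\alpha=\sup_P(\alpha_P+1)$. If $\alpha=\omega$, then $\W^1$ is infinite, and so is $X$. If $\alpha>\omega$, the supremum may be taken over those $P$ with $\alpha_P$ infinite, and $|X|\ge\sup_P\kappa_{\alpha_P+1}=\kappa_\alpha$. In both cases we can restrict to a subset of size $\kappa_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(1) An infinite branch gives models of every size, and $K(\W)$ is closed under substructures, so we may assume that $\Rk(\W)=\alpha$. If $\alpha$ is finite, then $\W$ has a member of length $\alpha$, and we take a monochromatic set with this diagram. If $\alpha$ is infinite, linearly order the set given by Lemma~\ref{walks}, and give each non-empty finite subset the color of its increasing enumeration. The enumeration of a monochromatic set is a uniform walk with the same diagram, so this is a $\W$-coloring.

(2) Each $P\in\W^1$ extends to some $w_P\in\W^2$ with $\Rk(\W/w_P)\ge\beta$. By (1), $K(\W/w_P)$ has models of all sizes $\lambda\le\kappa_\beta$, and Lemma~\ref{amalgam} applies.
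\end{proof}

\section{A family of classes that attains the bound}

It remains to exhibit classes in which amalgamation holds for a long time and then fails. We use trees of decreasing sequences of ordinals, as in~\cite{BKS} and~\cite{KL}, with one infinite branch added.

\begin{notation}
Let $\D_\gamma$ be the tree of finite strictly decreasing sequences of ordinals below $\gamma$, where a term in position $n$ is read as an $n$-ary symbol.

Given an infinite cardinal $\kappa$ and $\omega^2\le\alpha<\kappa^+$, fix a set of size $\kappa$ containing all ordinals $\le\alpha$ and two further elements $P$ and $Q$. Let each $\R_n$ be a copy of this set. Let $\V_\alpha$ consist of the finite sequences $(Q,\dots,Q)$, including the empty one, and the sequences $P\cat u$ for $u\in\D_{\alpha+1}$.
\end{notation}

\begin{proposition}\label{example}
The class $K(\V_\alpha)$ has disjoint amalgamation in every $\lambda\le\beth_\alpha$, and fails amalgamation in every $\lambda\ge\beth_{\alpha+2}$.
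\end{proposition}

\begin{proof}
For $\beta<\gamma$ we have $\D_\gamma/\beta=\D_\beta$, so $\Rk(\D_\gamma)=\gamma$ by induction. Thus $\Rk(\V_\alpha/P)=\alpha+1$ and $\Rk(\V_\alpha/Q)=\infty$, and Theorem~\ref{lower}(2) gives the first assertion.

Also by induction, models in $K(\D_\gamma)$ have size at most $\beth_\gamma$, whatever other symbols the language contains. Indeed, $|\D_\beta|\le\beth_\beta$, so Lemma~\ref{down} allows at most $\beth_{\beta+1}$ points of each color $\beta<\gamma$. Since $\V_\alpha/P=\D_{\alpha+1}$, the same lemma shows that a model in $K(\V_\alpha)$ has at most $\beth_{\alpha+2}$ points of color $P$. The second assertion now follows from Lemma~\ref{failure}.
\end{proof}

For $\alpha=\beta+k$ with $\beta$ a limit ordinal, the first failure thus occurs above $\beth_{\beta+k}$ and no later than $\beth_{\beta+k+2}$. The interval obtained in~\cite{KL} ends at $\beth_{\beta+\binom{k+3}{2}}$.

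\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal. For the family of coloring classes in languages of size $\kappa$, the Hanf numbers for amalgamation and for disjoint amalgamation are both $\beth_{\kappa^+}$.
\end{theorem}

\begin{proof}
If a class in the family has no model of size $\beth_{\kappa^+}$, both properties hold vacuously in all larger cardinals. Otherwise Theorem~\ref{upper} shows that it has models of every size, and that each property holds in all cardinals above $\beth_{\kappa^+}$ if it holds in one. So both Hanf numbers exist and are at most $\beth_{\kappa^+}$.

Given $\theta<\beth_{\kappa^+}$, choose $\omega^2\le\alpha<\kappa^+$ with $\theta<\beth_\alpha$. By Proposition~\ref{example}, $K(\V_\alpha)$ has both properties in $\beth_\alpha$ and neither in $\beth_{\alpha+2}$. Hence neither Hanf number is $\theta$.
\end{proof}

\end{document}
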